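# The number of $m$-Tamari intervals with a given longest chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** The distance of an interval of the $m$-Tamari lattice is the length of its longest chain. Bousquet-Mélou, Fusy and Préville-Ratelle counted all intervals, and stated a $q$-analogue of their functional equation that records the distance. We find the asymptotic behaviour of its solution for every $m\ge1$ and every $q>0$. We then estimate the number of intervals of size $n$ and distance exactly $k$, on three scales. For $k$ of order $n$, we obtain an asymptotic equivalent. For $k$ of order $n^{5/4}$, which is the typical scale, we prove a local limit theorem with a density independent of $m$. For $k$ of order $n^2$, up to the largest possible distance, we give the exponential growth rate explicitly.

## 1. Introduction

Fix $m\ge1$ and put $M=m+1$. The $m$-Tamari lattice of size $n$ is an order on the paths with $n$ north steps and $mn$ east steps that start at the origin and stay weakly above the line $x=my$. One goes up in this order by exchanging an east step with the shortest non-empty path of this kind that follows it. Bousquet-Mélou, Fusy and Préville-Ratelle [5] proved that the number of intervals is
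$$f_n=\frac{M}{n(mn+1)}\binom{M^2n+m}{n-1}.\tag{1}$$
In particular $f_n\sim C\,t_c^{-n}n^{-5/2}$, where $t_c=z_c(1-z_c)^{m(m+2)}$ and $z_c=M^{-2}$.

The *distance* $d(I)$ of an interval $I$ is the length of its longest chain. Bergeron and Préville-Ratelle [2] considered it in connection with the grading of trivariate diagonal coinvariants. Let $f_{n,k}$ be the number of intervals of size $n$ and distance $k$, and let $f_n(q)=\sum_kf_{n,k}q^k$. This polynomial has degree $m\binom n2$. For instance, $f_3(q)=5+5q+2q^2+q^3$ when $m=1$. A functional equation for these polynomials appears in [5, Sec. 4], where it is solved only at $q=1$.

Formula (1) has since been extended to labelled intervals [4]. Pons [13] explained the symmetry between contacts and rises found in [5]. Burcroff, Lee and Mou [6] recently encoded intervals by plane trees, which gives a quadratic equation at $q=1$. Chapuy [7] found the limit law of the height of a random point in a random interval when $m=1$. Closest to our subject, Contat and Curien [8] showed that the mean total displacement in a related model of parked trees has order $n^{5/4}$. We know of no published asymptotic estimate of $f_{n,k}$, or of $f_n(q)$ for $q\neq0,1$.

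Our first result extends the asymptotic form of (1) to all $q>0$.

**Theorem 1.** *There are positive analytic functions $C(q)$ and $R(q)$ on $(0,1)$ such that, as $n\to\infty$,*
$$f_n(q)\sim\begin{cases}C(q)\,R(q)^{-n}\,n^{-3/2}&\text{if }0<q<1,\\[1mm] q^{m\binom n2}\prod_{i\ge1}(1-q^{-i})^{-2}&\text{if }q>1.\end{cases}$$
*Moreover $R(q)\to t_c$ as $q\to1$. The function $\mu(q)=-qR'(q)/R(q)$ has a positive derivative and maps $(0,1)$ onto $(0,\infty)$.*

The estimates of $f_{n,k}$ require two definitions. First, there are unique numbers $e_j$ and power series $Y_j(\xi)$ such that $Y=\xi\sqrt{1+\xi}+\sum_{j\ge1}Y_j(\xi)\gamma^j$ satisfies
$$Y^2-\gamma\,\partial_\xi Y=\xi^2+\xi^3+\sum_{j\ge1}e_j\gamma^j.\tag{2}$$
One finds $e_1=-1$ and $e_2=11/16$, and we set $e_0=2/27$. Up to sign, the last sum in (2) is the perturbation series of the ground state energy of the cubic oscillator $-\gamma^2\partial_\xi^2+\xi^2+\xi^3$ (see [1]).

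Second, for $0<t\le t_c$, define $z\in(0,z_c]$, $\rho=\rho(t)\in(0,1]$ and $A(t)$ by
$$t=z(1-z)^{m(m+2)},\qquad z(1+\rho+\dots+\rho^m)^2=\rho^m,\qquad A(t)=\int_t^{t_c}|\log\rho(s)|\,\frac{ds}s.\tag{3}$$

**Theorem 2.** *Let $m\ge1$ and $n\to\infty$.*

**(a)** *Uniformly for $k/n$ in a compact subset of $(0,\infty)$, with $q$ defined by $\mu(q)=k/n$,*
$$f_{n,k}\sim\frac{C(q)}{\sqrt{2\pi q\mu'(q)}}\;\frac{R(q)^{-n}q^{-k}}{n^2}.$$

**(b)** *Let $c_m=\frac13\big(m(m+1)^2(m+2)/18\big)^{1/4}$. Uniformly in $k$,*
$$f_{n,k}=\frac{f_n}{c_mn^{5/4}}\left(\varphi\Big(\frac k{c_mn^{5/4}}\Big)+o(1)\right).$$
*Here $\varphi$ is a smooth probability density, supported on $[0,\infty)$ and analytic on $(0,\infty)$. It does not depend on $m$, and is characterized by its moments*
$$\int_0^\infty x^j\varphi(x)\,dx=\frac{18\sqrt\pi\;j!\,e_j}{\Gamma\big((5j-6)/4\big)}.$$

**(c)** *If $k\le m\binom n2$, $k/n\to\infty$ and $k/n^2\to x\in[0,m/2]$, then*
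$$\frac1n\log f_{n,k}\longrightarrow\psi(x):=\inf_{0<t\le t_c}\Big(-\log t-2\sqrt{xA(t)}\Big).$$

By analyticity, (b) is an asymptotic equivalent at every point of $(0,\infty)$ outside a discrete set. Along the way we show that the generating function of each moment of the distance is algebraic, and we give the first one in closed form (Proposition 7).

In Section 2 we turn the equation of [5] into a quadratic one. We expand its solution around $q=1$ in Section 3. Section 4 proves Theorem 2(b), by bounding $f_n(q)$ on the whole unit circle. Sections 5 and 6 treat small and large distances, and Section 7 lists what remains open.

**Notation.** The letters $c$ and $C$ denote positive constants that may change from line to line. We write $u\lesssim v$ for $u\le Cv$.

## 2. A functional equation for the distance

### 2.1. Longest chains and the recursive decomposition

Let $F(x)\equiv F(t,q;x)$ count intervals by size, distance and number of contacts of the lower path. The empty interval has weight $x$, and $F(1)=\sum_nf_n(q)t^n$. The following equation is stated in [5, Sec. 4]. We include the argument.

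**Proposition 3.** *We have*
$$F(x)=x+xt\,L^mF(x),\qquad\text{where}\qquad Lg(x)=F(x)\,\frac{g(qx)-g(1)}{qx-1}.\tag{4}$$

*Proof.* The $m$-reduction of [5, Sec. 2.3] encodes a non-empty interval $[P,Q]$ by an interval $[P',Q']$, contacts $p_1\le\dots\le p_m$ of $P'$, and contacts $r_1\le\dots\le r_m$ of $Q'$. By [5, Lemma 9], $P\le Q$ if and only if $P'\le Q'$ and $p_i\le r_i$ for all $i$. Let $n_i$ be the number of contacts of $P'$ in $(p_i,r_i]$. We claim that
$$d(P,Q)=d(P',Q')+n_1+\dots+n_m.$$

Each step of a chain from $P$ to $Q$ either increases the reduced path or moves a marked point to the right. Contacts can only disappear along a chain, so the $i$th point moves at most $n_i$ times. This proves one inequality. For the other, move $p_m,\dots,p_1$ in turn, one contact at a time. Then follow a longest chain from $P'$ to $Q'$.

By [5, Prop. 5], cutting an interval at a contact of its upper path writes it as a product of two intervals, so distances add. Finally, in the decomposition of pointed intervals in [5], the term $x^j$ of a divided difference corresponds to placing the last point $p_i$ so that $n_i=j$. This term therefore receives the weight $q^j$. ∎

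### 2.2. A quadratic equation and a family of trees

Let $g_k=L^kx$ and $b_k=g_k(1)$, so that $b_0=1$, $g_1=F$ and $b_1=F(1)$. Put $B(w)=\sum_kb_kw^k$. Define an operator $\mathcal T$ by $\mathcal T\big(\sum_jv_jw^j\big)=\sum_{j\ge0}v_{j+M}q^jw^j$.

**Proposition 4.** *The series $B$ satisfies*
$$B=\frac1{1-wa},\qquad a=\sum_ja_jw^j:=1+t\,\mathcal TB.\tag{5}$$
*Equivalently,*
$$tB(qw)+\frac{q^Mw^m}{B(w)}=W(w):=q^Mw^m(1-w)+t\sum_{j=0}^mb_jq^jw^j.\tag{6}$$

*Proof.* We have $L(xg)=qx\,Lg+g(1)g_1$. By induction,
$$L^k(xg)=q^kx\,L^kg+\sum_{j<k}q^j(L^jg)(1)\,g_{k-j}.$$
By (4), $g_1=xg$ with $g=1+tg_M$. Since $L1=0$, this $g$ satisfies $q^j(L^jg)(1)=a_j$. Setting $x=1$ gives $b_{k+1}=\sum_{j\le k}a_jb_{k-j}$, which is (5). Equation (6) is a rearrangement. ∎

Label the leaves of a plane tree by $0$, and each inner node $v$ by
$$\ell(v)=\sum_{v'\text{ child of }v}(\ell(v')+1)-M.$$
From now on, a *tree* is a plane tree whose labels are all non-negative. Its *size* is its number of inner nodes, and its *total* is the sum of its labels.

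System (5) has a unique solution in power series. So $a$ counts trees by size ($t$), root label ($w$) and total ($q$), and $B$ counts forests. Since $a_0=b_1=F(1)$, the number $f_{n,k}$ counts trees of size $n$ with root label $0$ and total $k$. These are the $m$-leafy trees of [6], where the case $q=1$ of (6) is obtained.

### 2.3. The solution at $q=1$

We write $B_0$, $W_0$ and $\sigma_0$ for the values at $q=1$ of $B$, $W$ and
$$\sigma:=tw^{-m}B^2.$$
Let $z=z(t)$ be the power series defined by (3). By [5, Thm. 10], if $q=1$ and $x=(1+u)/(1+zu)^M$, then
$$\frac{F(x)}{x-1}=\frac{(1+u)(1+zu)}{u(1-z)^{m+2}}.$$
The series $\mathcal G=\sum_kw^kg_k$ satisfies $\mathcal G=x+wF(x)(\mathcal G-B_0)/(x-1)$. Cancelling the kernel gives
$$w=\frac{(1-z)^{m+2}\,U}{(1+U)(1+zU)},\qquad B_0=\frac{1+U}{(1+zU)^M},\qquad\sigma_0=\frac{z(1+U)^{m+2}}{U^m(1+zU)^{m+2}}.\tag{7}$$

The series $U(t,w)$ has non-negative coefficients. For $0<t\le t_c$ it converges up to $w_+=(1-z)^{m+2}/(1+\sqrt z)^2$, where $U=z^{-1/2}$ and $\sigma_0=1$. Hence $B_0$ also converges at $w_+$. We denote by $w_c$ the value of $w_+$ at $t_c$.

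**Lemma 5.** *Let $0<|z|\le z_c$. The equation $z(1+\rho+\dots+\rho^m)^2=\rho^m$ has $m$ distinct roots $\rho_1,\dots,\rho_m$ in the closed unit disc. They are simple and lie in the open disc, except for the double root $\rho_1=1$ when $z=z_c$.*

*Proof.* A root lies on the unit circle only if $\rho=1$ and $z=z_c$. For $z\neq z_c$, Rouché's theorem and continuity give $m$ roots inside. For $z=z_c$, use the symmetry $\rho\mapsto1/\rho$. A multiple root satisfies $\sum_{j=0}^m(2j-m)\rho^j=0$. The $m$ roots of this polynomial lie on the unit circle, by Rolle's theorem applied to $\sin(Mx/2)/\sin(x/2)$. ∎

For real $t>0$ we take $\rho_1=\rho(t)$. Let $U_i=\rho_i(1+\rho_i+\dots+\rho_i^m)$, and let $w_i$ be the corresponding value of $w$. Substitution gives
$$\sigma_0(U_i)=1,\qquad zU_i^2=\rho_i^{m+2},\qquad U_i(1+zU_i)/(1+U_i)=\rho_i.$$
The involution $U\mapsto1/(zU)$ inverts $\sigma_0$, and its orbits are the fibres of $w$. So the $w_i$ are distinct and non-zero, and the $2m+2$ solutions of $\sigma_0=1$ are $\pm z^{-1/2}$, the $U_i$ and the $1/(zU_i)$. With $\beta=tB_0$ and $\bar\beta=w^m/B_0$, this gives
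$$\beta+\bar\beta=W_0,\qquad\beta-\bar\beta=\frac{t(1-zU^2)}{\big((1+U)(1+zU)\big)^M}\prod_{i=1}^m(1-U/U_i)(1-zU_iU).\tag{8}$$

Near $(t_c,w_c)$ we use coordinates $(\varepsilon,\eta)$ defined by
$$\sqrt z=\frac{\sinh\varepsilon}{\sinh M\varepsilon},\qquad\sqrt z\,U=e^{-(m+2)\eta}.$$
Then $\rho_1=e^{-2\varepsilon}$, and $U=U_1$ means $\eta=\varepsilon$. The function $w$ is even in $\eta$, and $y_0:=\frac12\log\sigma_0$ is odd. Put $\kappa=m(m+1)(m+2)/6$ and $\tau=1-t/t_c$. Taylor expansion of (3) and (7) gives
$$\tau=\tfrac{M\kappa}3\varepsilon^4(1+O_2),\qquad\log\frac w{w_c}=\tfrac{2M}3\varepsilon^2-M\eta^2+O_4,\qquad y_0=\kappa\eta(\eta^2-\varepsilon^2)(1+O_2),\tag{9}$$
where $O_j$ denotes a convergent series in $(\varepsilon,\eta)$ of order at least $j$.

## 3. Expansion of the solution around $q=1$

We compute moments one after the other. This is a classical method for $q$-functional equations (see [14]). Here the equation also contains $m$ unknown series.

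### 3.1. Exact results

Put $q=e^h$, $\log B=\sum_kS_kh^k$ and $W=\sum_kW_kh^k$. Let
$$\mathsf D=w\partial_w=\frac{U(1+U)(1+zU)}{1-zU^2}\,\partial_U.$$
For $k\ge1$, the coefficient of $h^k$ in (6) reads
$$(\beta-\bar\beta)S_k+V_k=W_k.\tag{10}$$
Here $V_k$ is a linear combination of $\beta$ and $\bar\beta$. Its coefficients are polynomials in the $\mathsf D^jS_i$ with $i<k$ and $(i,j)\ne(0,0)$, and in each monomial the numbers $i+j$ sum to at most $k$.

**Lemma 6.** *For $k\ge1$, $S_k$ is a polynomial in $U$ divided by a product of powers of $1+U$, $1+zU$, $1-zU^2$ and the $1-zU_iU$. The coefficients of this polynomial and of $W_k$ are rational in the $\rho_i$. They are analytic at every $z\ne z_c$ with $0<|z|\le z_c$.*

*Proof.* By induction, $V_k$ has the stated form. The total of a tree is at most the square of its number of vertices, so $S_k$ converges in a fixed neighbourhood of $(t,w)=(0,0)$. For small $t$ we may therefore set $w=w_i$ in (10), and obtain $W_k(w_i)=V_k(U_i)$.

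We also know that $W_k(0)=0$, and that $W_k$ has leading term $-M^kw^M/k!$. Lagrange interpolation then determines $W_k$. The factors $1-U/U_i$ of (8) cancel in $(W_k-V_k)/(\beta-\bar\beta)$. Lemma 5 gives the analyticity. ∎

In particular, the series $H_k(t):=[h^k]F(1)=\sum_I t^{|I|}d(I)^k/k!$ is algebraic, where $|I|$ is the size of $I$. Its only singularity in $|t|\le t_c$ is $t_c$, because $|z(t)|<z_c$ at the other points of this disc.

**Proposition 7.** *The generating function of the sum of all distances is*
$$\sum_Id(I)\,t^{|I|}=\frac{z\,(U_1+\dots+U_m)}{(1-z)^{m+2}}.$$

*Proof.* Since $V_1=\mathsf D\beta+M\bar\beta$, equation (10) gives
$$S_1=-\tfrac12\mathsf D\log(\beta-\bar\beta)+\tfrac M2+\frac{W^*}{\beta-\bar\beta},\qquad W^*=W_1-\tfrac12(\mathsf DW_0+MW_0).$$
The polynomial $W^*$ has degree at most $m$ and constant term $-Mt/2$. By (8),
$$\frac{W^*}{\beta-\bar\beta}\,\frac{dw}w=\frac{W^*}{t\prod_i(1-w/w_i)}\,\frac{dU}U.$$
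This differential changes sign under $U\mapsto1/(zU)$. Its poles are simple and lie at $0$, $\infty$, $U_i$ and $1/(zU_i)$. Its residue at $0$ is $-M/2$. Its residue at $U_i$ is $1/2$, since $S_1$ is regular there. These data determine it, and we find
$$S_1=-\mathsf D\log\Big(\sqrt{1-zU^2}\,\prod_i(1-zU_iU)\Big).$$
Now extract the coefficient of $w$. ∎

For $m=1$, this series is $t^2+12t^3+117t^4+\cdots$.

### 3.2. Asymptotics of the moments

Let $D_n$ be the distance of a uniform interval of size $n$.

**Proposition 8.** *For each $k\ge0$,*
$$\mathbb E\Big(\frac{D_n}{c_mn^{5/4}}\Big)^k\longrightarrow\frac{18\sqrt\pi\,k!\,e_k}{\Gamma((5k-6)/4)}=O\big(C^kk!^{3/4}\big).$$
*Hence $D_n/(c_mn^{5/4})$ converges in law to a variable $Z$ characterized by these moments.*

*Proof.* Let $\Lambda$ be the polynomial of degree $m$ that vanishes at $0$ and at $w_2(z_c),\dots,w_m(z_c)$, normalized by
$$\Lambda(w_c)=\kappa^2\big(3/(M\kappa)\big)^{3/2}\sqrt{t_cw_c^m}.$$
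We show that, for all $k\ge0$,
$$W_k=\text{(a polynomial in $\tau$ and $w$)}+e_k\,c_m^k\,\tau^{(6-5k)/4}\Lambda(w)+O(\varepsilon^{7-5k}).\tag{11}$$

*The case $k=0$.* The coefficients of $W_0$ are analytic in $z$, so $W_0=\sum_j\tau^{j/2}p_j(w)$. For odd $j$, the polynomial $p_j$ has degree at most $m$ and vanishes at $0$.

At $w=w_c$, (9) gives $\eta^2\sim\frac23\varepsilon^2$. Hence
$$W_0(w_c)\big/\sqrt{tw_c^m}=2\cosh y_0=2+\tfrac2{27}\kappa^2\varepsilon^6+O(\varepsilon^8).$$
At $w=w_i(z_c)$ with $i\ge2$, (8) gives
$$W_0^2-4tw^m=(\beta-\bar\beta)^2=O\big((w_i(z)-w_i(z_c))^2\big)=O(\tau).$$
So $p_1$ has $m+1$ zeros, and $p_1=0$. It follows that $w_i(z)$, a simple zero of $\partial_w(W_0^2-4tw^m)$, moves only by $O(\tau)$. The last bound then improves to $O(\tau^2)$. Thus $p_3=e_0\Lambda$.

*The case $k\ge1$.* Define $y=\sum_ky_kh^k$ by $B=\sqrt{w^m/t}\;q^{(m+2)/4}e^y$. Then $y_0$ is as in (9), and $y_k-S_k$ is constant for $k\ge1$. Equation (6) becomes
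$$e^{y(qw)}+e^{-y(w)}=\widehat W:=\frac{q^{-(3m+2)/4}\,W}{\sqrt{tw^m}}.\tag{12}$$

Let $\mathcal O$ be the ring of convergent series in $(\varepsilon,\eta)$, with $\varepsilon$, $\eta$ and $\eta+\varepsilon$ inverted. The *order* of an element is the degree of its lowest homogeneous part. By (9), $\mathsf D=-(2M\eta)^{-1}(1+O_2)\partial_\eta$. So $\mathsf D$ preserves $\mathcal O$ and lowers orders by at most $2$. Put $\xi=\eta^2/\varepsilon^2-1$ and $\sqrt{1+\xi}=\eta/\varepsilon$.

We prove (11) by induction, together with two further statements:

1. $y_k\in\mathcal O$, and $y_k-\kappa\varepsilon^3(M\kappa\varepsilon^5)^{-k}Y_k(\xi)$ has order greater than $3-5k$.
2. For $i\ge2$, $\varepsilon^{5k-5}S_k$ is analytic in $(U,\varepsilon)$ near $(U_i(z_c),0)$.

The first holds for $k=0$ by (9), with $Y_0=\xi\sqrt{1+\xi}$.

Give $h$ order $5$. If $y$ has order $3$, the left side of (12) is $2+y^2+h\mathsf Dy$ up to terms of order at least $9$. So the coefficient of $h^k$ in (12) reads $2y_k\sinh y_0+\widehat V_k=\widehat W_k$, where the induction hypothesis gives
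$$\widehat V_k=\kappa^2\varepsilon^6(M\kappa\varepsilon^5)^{-k}\Big(\sum_{0<i<k}Y_iY_{k-i}-Y_{k-1}'\Big)+\text{terms of order}>6-5k.$$
By (2), the bracket equals $e_k-2Y_0Y_k$. Setting $\eta=\varepsilon$, we get
$$\widehat W_k(w_1)=\kappa^2\varepsilon^6(M\kappa\varepsilon^5)^{-k}e_k+O(\varepsilon^{7-5k}),$$
and $(M\kappa\varepsilon^5)^{-1}=c_m\tau^{-5/4}(1+O_2)$ by (9).

Three other quantities enter the interpolation of $W_k$: its leading coefficient, the values $V_k(U_i)$ for $i\ge2$, and the contribution of $W_0,\dots,W_{k-1}$ to $\widehat W_k$. For $k=1$ they are analytic in $\varepsilon^2$, as are the $w_i$. For $k\ge2$ they are $O(\varepsilon^{10-5k})$, by the induction hypothesis and the form of $V_k$. Interpolation now gives (11).

In particular $W_k=O(\varepsilon^{5-5k})$, and statement 2 follows from (10). Since $w-w_1$ has order $2$, the difference $\widehat W_k(w)-\widehat W_k(w_1)$ has order at least $7-5k$. Finally, $\widehat W_k-\widehat V_k$ vanishes at $\eta=\varepsilon$, so it is divisible by $\eta-\varepsilon$ in $\mathcal O$. Dividing by $2\sinh y_0$ gives statement 1.

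*Transfer.* By (6), $[w]W=tqF(1)+q^2\mathbf 1_{m=1}$. Hence $H_k$ has the expansion (11), with $\Lambda$ replaced by the non-zero number $\Lambda'(0)/t_c$. The transfer theorem [11, Ch. VI] gives the stated limit, because $\Gamma(-3/2)/e_0=18\sqrt\pi$.

*Growth of $e_k$.* For $v=\sum_jv_j\xi^j$, let
$$\|v\|_k=\sup_{1/4\le r<1/2}(1/2-r)^k\sum_j|v_j|r^j.$$
These norms satisfy $\|uv\|_{i+j}\le\|u\|_i\|v\|_j$ and $\|v'\|_k\le ek\|v\|_{k-1}$. Also $\|(v-v_0)/\xi\|_k\le4\|v\|_k$ and $|v_0|\le4^k\|v\|_k$. By (2), the numbers $n_k=\|Y_k\|_k$ therefore satisfy
$$n_k+4^{-k}|e_k|\lesssim kn_{k-1}+\sum_{0<i<k}n_in_{k-i}.$$
Dividing by $k!$ leaves a recursion of Catalan type, so $|e_k|\le C^kk!$. The bound on the moments follows, and Carleman's criterion applies. ∎

## 4. The local limit theorem

Moments do not control individual coefficients. For this we need to bound $f_n(e^{i\theta})$ for all $\theta$. We compare the linearization of (5) with a killed random walk. Such a walk is used at $q=1$, for general catalytic equations, in [9].

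### 4.1. A random walk

The series $\sigma$ has non-negative coefficients and equals $1$ at $(w,t,q)=(w_c,t_c,1)$. So we can define random integers $X\ge-m$, $N\ge1$ and $D\ge0$ by
$$\mathbb E\big[u^Xs^Nq^D\big]=\sigma(w_cu,\,t_cs,\,q).$$
Let $p(\omega,\alpha)=\mathbb E\,e^{i(\omega X+\alpha N)}$.

**Lemma 9.** *For $\omega,\alpha,\theta\in[-\pi,\pi]$,*
$$|1-p(\omega,0)|\lesssim|\omega|^{3/2}\lesssim1-|p(\omega,0)|,\qquad1-|p(\omega,\alpha)|\gtrsim|\alpha|^{3/4},\qquad\mathbb E|1-e^{i\theta D}|\lesssim|\theta|^{3/5}.$$
*Moreover $\mathbb EX=0$, and $\mathbb Ee^{-uX}-1\sim cu^{3/2}$ as $u\to0^+$.*

*Proof.* For $|t|\le t_c$ and $|w|\le w_c$ we have $\operatorname{Re}\eta\ge0$. So (9) gives
$$\sigma_0(w,t_c)-1\sim c(1-w/w_c)^{3/2},\qquad1-\sigma_0(w_c,t)\sim c\,\tau^{3/4}.$$
The pair $(X,N)$ takes the values $(-m,1)$, $(1-m,1)$ and $(1-m,2)$. Hence $|p|<1$ away from the origin. This proves the claims on $X$. It also shows that $\delta=\sqrt{1-|p|^2}$ satisfies $\delta(\omega,0)\asymp|\omega|^{3/4}$ and $\delta(0,\alpha)\asymp|\alpha|^{3/8}$.

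If $(X',N')$ is an independent copy of $(X,N)$, then $\sqrt2\,\delta$ is the $L^2$ norm of $1-e^{i\omega(X-X')+i\alpha(N-N')}$. So $\delta$ is subadditive. This gives $\delta(\omega,\alpha)\gtrsim|\alpha|^{3/8}$ when $\omega^2/|\alpha|$ lies outside $[1/C,C]$, for $C$ large. Otherwise fix an integer $r>C^2$. For small $\alpha$, the point $(r\omega,r\alpha)$ falls in the previous case, and $\delta(\omega,\alpha)\ge\delta(r\omega,r\alpha)/r$. For $\alpha$ bounded away from $0$, use compactness.

Finally, $\partial_q\sigma=2\sigma_0S_1$ at $q=1$, and $S_1$ has order $-2$ in $\mathcal O$. At $w=w_c$ this gives $\mathbb E[De^{-N/s}]\lesssim s^{1/2}$ for $s\gtrsim1$. Hence
$$\mathbb E|1-e^{i\theta D}|\le2\,\mathbb E[1-e^{-N/s}]+|\theta|\,\mathbb E[De^{-N/s}]\lesssim s^{-3/4}+|\theta|s^{1/2}.$$
Take $s=|\theta|^{-4/5}$. ∎

### 4.2. The linearized equation

Identify a series $\sum_jv_jw^j$ with the sequence $(v_jw_c^j)_{j\ge0}$, and let $\|\cdot\|$ be the $\ell^1$ norm. For $|t|\le t_c$ and $|q|\le1$, we have $\|wa\|\le1-1/B_0(w_c,t_c)<1$. The series $a$ is a fixed point of
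$$\Psi(a)=1+t\,\mathcal T(1-wa)^{-1}.$$
The differential $J$ of $\Psi$ at $a$ has entries
$$J_{ij}=q^i\sigma_{[i-j]},\qquad\text{where }\sigma_{[x]}=w_c^x[w^x]\sigma.$$
Note that $|\sigma_{[x]}|\le\mathbb P(X=x)$. So $J$ is dominated by the transition matrix of the walk with steps $X$, killed when it becomes negative. In particular $\|J\|\le1$.

In this subsection, $t=t_ce^{i\alpha}$ and $q=e^{i\theta}$, with $\alpha,\theta\in[-\pi,\pi]$ and $\theta\ne0$. For use in Section 5, we also allow $\alpha=0$ and $q=e^{-|\theta|}$. Put
$$\lambda=\max\big(|\alpha|,|\theta|^{4/5}\big).$$
Constants depend only on $m$.

**Lemma 10.** *There is an integer $K\lesssim\lambda^{-3/4}$ such that $\|J^{2K}\|\le1-c$.*

*Proof.* It suffices to bound $\|J^{2K}\mathbf e_j\|$ for each basis vector $\mathbf e_j$.

Suppose first that $|\alpha|\ge C_0|\theta|^{4/5}$, with $C_0$ large. By Lemma 9, the norm of $J$ on $\ell^2$ is at most
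$$\sup_{|w|=w_c}|\sigma|\le1-c|\alpha|^{3/4}+C|\theta|^{3/5}\le1-\tfrac c2|\alpha|^{3/4}.$$
Lemma 9 and Parseval's identity give $\|J^K\mathbf e_j\|_2\lesssim K^{-1/3}$. The same lemma shows that a sum of $2K$ steps exceeds $rK^{2/3}$ in absolute value with probability at most $1/4$, for some constant $r$. Apply the Cauchy–Schwarz inequality to the coordinates within $rK^{2/3}$ of $j$. This gives
$$\|J^{2K}\mathbf e_j\|\le\tfrac14+C\exp(-cK|\alpha|^{3/4}).$$
The right side is at most $1/2$ for some $K\lesssim|\alpha|^{-3/4}$.

Now suppose that $|\alpha|<C_0|\theta|^{4/5}$, and take $K=\lfloor(\pi/|\theta|)^{3/5}\rfloor$. Expand $J^{2K}\mathbf e_j$ over sequences of steps $(x_1,\dots,x_{2K})$ starting from height $j$. If a sequence stays non-negative, its weight is $\prod_i\sigma_{[x_i]}$ times $q$ raised to the sum of its heights. Otherwise its weight is $0$.

Pair each sequence with the one obtained by exchanging its two halves. Both have the same endpoint and the same product $\prod_i\sigma_{[x_i]}$. Their sums of heights differ by $K(\Sigma'-\Sigma'')$, where $\Sigma'$ and $\Sigma''$ are the sums of the two halves. If one of the two is killed, the pair loses at least half of its mass. Therefore
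$$\|J^{2K}\mathbf e_j\|\le\mathbb E\max\Big(\frac12,\frac{|1+q^{K|\Sigma'-\Sigma''|}|}2\Big)\le1-c\,\mathbb E\big[1-\cos\theta K(\Sigma'-\Sigma'')\big].$$
The last expectation equals $1-|p(\theta K,0)|^{2K}$. It is bounded below by Lemma 9, because $|\theta|K\le\pi$ and $K|\theta K|^{3/2}\gtrsim1$. ∎

**Lemma 11.** *The operator $G=(1-J)^{-1}$ exists, and*
$$\|G\|\lesssim\lambda^{-3/4},\qquad\|G(a-1)\|\lesssim\lambda^{-1/4},\qquad|(Gv)_0|\lesssim\|v\|.$$

*Proof.* We have $G=(1-J^{2K})^{-1}\sum_{k<2K}J^k$, which gives the first bound. The third holds because each visit of the walk to $0$ is followed by its death with probability at least $\mathbb P(X=-m)$.

For the second, let $T$ be the lifetime of the walk started at $j$. Choose $u>0$ with $\mathbb Ee^{-uX}=1+1/K$. By Lemma 9, $u\lesssim K^{-2/3}$. Optional stopping of the exponential martingale gives $\mathbb E(1+1/K)^{-T}\ge e^{-u(j+m)}$. Hence
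$$\sum_{k<2K}\|J^k\mathbf e_j\|\le\mathbb E\min(T,2K)\lesssim Ku(j+m)\lesssim K^{1/3}(j+m).$$
Since $B_0\le B_0^2$ coefficientwise, the $j$th coordinate of $a-1$ is $O(\mathbb P(X=j+1))$. We sum over $j$, using $\mathbb E|X|<\infty$. ∎

**Proposition 12.** *As a function of $t$, the series $F(1)$ extends analytically to the disc of centre $t_ce^{i\alpha}$ and radius $c\lambda$. Its third derivative there is $O(\lambda^{-3/2})$.*

*Proof.* Replace $t$ by $t(1+s)$ and $a$ by $a+v$ in the equation $a=\Psi(a)$. It becomes
$$v=s\,G(a-1)+G\big(sJv+(1+s)\mathcal N(v)\big),$$
where $\mathcal N$ is analytic and its differential is $O(\|v\|)$, with $\mathcal N(0)=0$.

Let $r$ be a small constant and $|s|\le r^2\lambda$. By Lemma 11, the right side is a contraction of the ball $\|v\|\le r\lambda^{3/4}$. Its fixed point is analytic in $s$. By uniqueness, it continues the power series $a$.

The third bound of Lemma 11 gives $v_0=s\,(G(a-1))_0+O(\lambda^{3/2})$. Now apply Cauchy's estimate on a disc of half the radius. ∎

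### 4.3. Proof of Theorem 2(b)

Let $q=e^{i\theta}$, and write $F'''$ for the third derivative of $F(1)$ in $t$. The continuations of Proposition 12 agree on their overlaps, since these meet the disc $|t|<t_c$. So we may apply Cauchy's formula to $F'''$ on the contour $t=t_c\exp(i\alpha+c\lambda)$, $-\pi\le\alpha\le\pi$. This gives
$$n^3t_c^n|f_n(e^{i\theta})|\lesssim\int_{-\pi}^\pi\lambda^{-3/2}e^{-cn\lambda}\,d\alpha\lesssim|\theta|^{-2/5}e^{-cn|\theta|^{4/5}}.$$
Divide by $n^3t_c^nf_n\asymp n^{1/2}$, and use the trivial bound $1$ when $n|\theta|^{4/5}\le1$. We obtain
$$|\mathbb E\,e^{i\theta D_n}|\lesssim\exp\big(-cn|\theta|^{4/5}\big),\qquad|\theta|\le\pi.\tag{13}$$

The characteristic function of $D_n/(c_mn^{5/4})$ tends to $\chi(s)=\mathbb Ee^{isZ}$ by Proposition 8. By (13), it is dominated by $Ce^{-c|s|^{4/5}}$ for $|s|\le\pi c_mn^{5/4}$. So $Z$ has a smooth density $\varphi$. Fourier inversion and dominated convergence give the estimate of $f_{n,k}$, uniformly in $k$.

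It remains to prove analyticity. The function $\chi$ is entire by Proposition 8. Take $\theta=(c_mn^{5/4})^{-1}$ and, on the same contour, set
$$I_n(y)=n^{-1/2}\oint t^2F'''(t)\,e^{-ny(i\alpha+c\lambda)}\,dt.$$
Since $|\alpha|\le\lambda$, the above estimate gives $I_n(y)=O(e^{-c|y|})$, uniformly in $n$, in a sector $|y|\ge1$, $|\arg y|\le\delta$.

If $y$ is rational and $n$ runs through the factorials, $I_n(y)$ tends to a fixed non-zero multiple of $y^{1/2}\chi(y^{5/4})$. By Vitali's theorem, $\chi(s)=O(e^{-c|s|^{4/5}})$ for $|\arg s|\le\delta$. In
$$\varphi(x)=\frac1\pi\operatorname{Re}\int_0^\infty\chi(s)e^{-isx}\,ds,$$
we may thus rotate the ray of integration to $\arg s=-\delta$. The resulting integral is analytic for $x>0$. ∎

## 5. Small distances

We prove Theorem 2(a) and the case $q<1$ of Theorem 1. The argument is the infinite-dimensional Drmota–Lalley–Woods scheme of [10], preceded by an a priori bound. Fix $0<q<1$, and let $R=R(q)\ge t_c$ be the radius of convergence of $a_0=F(1)$. Constants may now depend on $q$.

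### 5.1. An a priori bound

By (5), $a_0\ge ta_0^M$ for $0<t<R$. Hence $R\le1$, and $a_0\le t_c^{-1/m}$ at $t=R$. Also $a_j\ge tq^ja_i$ whenever $i\le j+m$. Iterating, we find that at $t=R$,
$$a_j\le C^{j+1}q^{-j^2/(2m)}.$$

We claim that $ra(r)\le1/2$ at $t=R$, if $r>0$ is small enough. Let $j_0$ be the least integer with $q^{j_0}\le r^m/8$. The iterates $a^{(i)}=\Psi^i(1)$ increase coefficientwise to $a$. If $ra^{(i)}(r)\le1/2$, then
$$ra^{(i+1)}(r)\le\sum_{j<j_0}a_jr^{j+1}+2q^{j_0}r^{-m}\le Cr\sum_{j\ge0}(C\sqrt r)^j+\frac14\le\frac12.$$
This proves the claim.

### 5.2. The dominant singularity

We now use the norm $\sum_j|v_j|r^j$. The map $\Psi$ is analytic near the solution, jointly with $t$ and $q$. Its differential $J$ is compact, because of the factor $q^i$ in $J_{ij}$.

For real $t\in(0,R]$, the operator $J$ is positive and irreducible, with a positive diagonal. By the Perron–Frobenius theorem for such operators [15, Sec. V.5], its spectral radius is an algebraically simple eigenvalue. It has strictly positive left and right eigenvectors $\nu$ and $v$.

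For $t<R$, applying $\nu$ to $t\partial_ta=a-1+J(t\partial_ta)$ shows that this eigenvalue is less than $1$. At $t=R$ it equals $1$. Otherwise the implicit function theorem would continue $a$ at $R$, against Pringsheim's theorem.

At $t=R$, solve the equation $a=\Psi(a)$ on a complement of $v$. What remains is a scalar equation for the coordinate along $v$. Its first derivative in that coordinate vanishes. Its second derivative is $\nu(\Psi''(v,v))>0$, and its derivative in $t$ is $\nu(\partial_t\Psi)>0$. The Weierstrass preparation theorem then gives, for $(t,q')$ near $(R,q)$,
$$F(t,q';1)=F_1(t,q')-F_2(t,q')\sqrt{1-t/R(q')}.$$
Here $F_1$, $F_2$ and $R(\cdot)$ are analytic, and $F_2(R,q)>0$ because $v_0>0$.

Consider any other point with $|t|\le R$ and $|q'|=q$. The series $a_0$ contains the monomials $1$, $t$ and $t^2q'$, so $|a_0(t,q')|<a_0(R,q)$. Hence $J(t,q')$ is dominated by $J(R,q)$, strictly on the diagonal $i-j=1-m$.

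Suppose that $u=J(t,q')u$ with $u\neq0$. Then $|u|\le J(R,q)|u|$, and applying $\nu$ forces equality. So $|u|$ is strictly positive, which contradicts the strict domination. By compactness, $1-J(t,q')$ is invertible, and $F(1)$ is analytic at $(t,q')$.

Singularity analysis [11, Ch. VI and IX] now gives
$$f_n(q')=C(q')R(q')^{-n}n^{-3/2}\big(1+O(1/n)\big),\tag{14}$$
uniformly for complex $q'$ near $q$. On the rest of the circle $|q'|=q$, the polynomial $f_n(q')$ is exponentially smaller than $f_n(q)$.

### 5.3. The saddle point

Give the trees of size $n$ and root label $0$ probabilities proportional to $q^{\text{total}}$. By (14), the total has variance $nq\mu'(q)+O(1)$.

Consider the full subtrees of size $2$ and root label $0$. They are disjoint. Given the rest of the tree, they are independent and their totals are not constant. Their expected number is $(m(n-2)+1)f_2(q)f_{n-2}(q)/f_n(q)\asymp n$, as one sees by grafting such a subtree on a leaf. Hence $\mu'(q)>0$.

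Laplace's method on the circle $|q'|=q$ now yields the formula of Theorem 2(a). It is uniform for $q$ in a compact subset of $(0,1)$.

It remains to find the range of $\mu$. As $\mu$ is increasing and $t_c\le R\le1$, we have $\mu(q)\to0$ when $q\to0$. The bound $a_0\le t_c^{-1/m}$ and monotone convergence show that $R(q)\to t_c$ when $q\to1$. On the other hand, Proposition 12 and Pringsheim's theorem give
$$R(q)\ge t_c\big(1+c(1-q)^{4/5}\big)$$
for $q$ near $1$, with $c$ independent of $q$. So $\mu$ is unbounded. ∎

## 6. Large distances

We prove Theorem 2(c) and the case $q>1$ of Theorem 1, working with trees.

Fix $0<t<t_c$. Put $\Theta=\log(w_+/w_1)$ and $\Phi(s)=-\log\sigma_0(w_1e^s)$. The function $\Phi$ is concave and vanishes at $0$ and $\Theta$, so it is non-negative between them. A direct calculation from (7), with $\partial_t$ taken at fixed $w$, gives
$$(t\partial_t\log\sigma_0)\,\frac{dw}w=d\log\frac{U(1+zU)}{1+U}.$$
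The last fraction equals $\rho(t)$ at $w_1$ and $1$ at $w_+$. Therefore
$$\int_{w_1}^{w_+}t\partial_t\log\sigma_0\,\frac{dw}w=|\log\rho(t)|,\qquad\int_0^\Theta\Phi(s)\,ds=A(t).\tag{15}$$
For the second identity, note that both sides have the same derivative in $t$ and vanish at $t_c$.

### 6.1. The upper bound

Fix a small $\delta>0$. The *skeleton* of a tree of size $n$ and root label $0$ consists of the vertices with more than $\delta n$ descendants. The tree has $Mn+1$ vertices, so its skeleton has $O(1/\delta)$ leaves and one of $n^{O(1/\delta)}$ shapes. The labels outside the skeleton sum to $O(\delta n^2)$.

Fix a shape, with $H$ levels. Let $v$ be a vertex of the skeleton, with $r_v$ children in it. Let $X_v$ be $\ell(v)$ minus the labels of these children. The forests attached to $v$ have generating function
$$tw^{r_v-M}B_0^{r_v+1}=\sigma_0(w)\,(wB_0)^{r_v-1},$$
where $w$ records $X_v$. We have $\sum_vX_v=0$, and the labels of the skeleton sum to $k'=\sum_v\operatorname{depth}(v)X_v$.

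Evaluate the factor of $v$ at $w=w_1e^{\Theta\operatorname{depth}(v)/H}$, and drop the condition that labels be non-negative on the skeleton. Every factor $\sigma_0$ is at most $1$, so we may keep just one on each level. The factors $(wB_0)^{r_v-1}$ have a bounded product. By (15), the number of trees with this shape and this value of $k'$ is at most
$$t^{-n}\exp\Big(-\frac{\Theta k'}H-\frac{HA(t)}\Theta+o(n)\Big)\le t^{-n}\exp\Big(-2\sqrt{k'A(t)}+o(n)\Big).$$
We sum over shapes and over $k'\ge k-O(\delta n^2)$, then let $\delta\to0$. This gives $\limsup\frac1n\log f_{n,k}\le\psi(x)$.

### 6.2. The lower bound

We have $f_{s,d}\ge1$ for $0\le d\le m\binom s2$: take an initial segment of a longest chain of the lattice. Grafting a tree with root label $0$ on a leaf changes no other label. So any tree of size $n'$ and total $k'$ can be completed into one of size $n$ and total $k$, provided that
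$$0\le k-k'\le m\binom{n-n'}2.\tag{16}$$
Each completed tree arises $O(n)$ times.

Fix a small $\delta>0$. Put $h=|\log\rho(t)|/n$ and $H=\lfloor(\Theta-\delta)/h\rfloor$. We build a random tree along a path issuing from the root.

- The path starts with $\lceil\delta n\rceil$ nodes having one child each. These raise the label to $m\lceil\delta n\rceil$.
- It continues with $H$ nodes. The $i$th one carries a forest on each side, drawn independently from the Boltzmann law of $\sigma_0$ at $(t,w_1e^{ih})$.
- It ends with a node whose children are all leaves, as many as its label requires.

At the $i$th of the $H$ nodes, the label drops by a variable $X_i$ and the size grows by a variable $N_i$. Their means are $-\Phi'(ih)$ and $t\partial_t\log\sigma_0$. Their variances, and the expected totals of the forests, are bounded, since $t<t_c$ and $w\le w_+e^{-\delta}$.

By Kolmogorov's inequality, with probability tending to $1$ the label after $i$ of these nodes is $m\delta n+\Phi(ih)/h+o(n)$ for all $i\le H$. In particular it is positive.

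Write $o_\delta$ for quantities whose upper limit in absolute value, as $n\to\infty$, tends to $0$ with $\delta$. By (15) and the law of large numbers, a typical outcome has size $(1+o_\delta)n$ and total $(x(t)+o_\delta)n^2$, where
$$x(t)=A(t)/\log^2\rho(t).$$
Since $-\int_0^\Theta s\Phi'(s)\,ds=A(t)$, the probability of such an outcome is
$$\prod_it^{N_i}(w_1e^{ih})^{X_i}e^{\Phi(ih)}=t^n\exp\big(2A(t)/h+o_\delta\,n\big).$$
Moreover $A(t)/h=n\sqrt{x(t)A(t)}$, and a tree arises from at most $O(n)$ outcomes. We have thus built at least $\exp\big(n\psi(x(t))+o_\delta\,n\big)$ trees.

As $t\to0$, we have $|\log\rho|=|\log t|/m+O(t^{1/m})$. So $A(t)=(\log t)^2/(2m)+O(1)$ and $x(t)\to m/2$. As $t\to t_c$, (9) gives $x(t)\to0$. Hence $x(t)$ takes all values in $(0,m/2)$.

Let $0<x<m/2$. For small $\zeta>0$, choose $t$ with $(1-\zeta)^2x(t)=x-m\zeta^2/4$. Run the construction with $(1-\zeta)n$ in place of $n$, and with $\delta$ small enough that (16) holds. Then
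$$\liminf\tfrac1n\log f_{n,k}\ge(1-\zeta)\,\psi(x(t)).$$
The function $\psi$ is concave in $\sqrt x$, and non-negative by Section 6.1. It is therefore continuous at $x$, and we let $\zeta\to0$.

For $x=m/2$, the expansion of $A(t)$ at $0$ gives $\psi(x)\le0$, and $f_{n,k}\ge1$ suffices.

For $x=0$, fix $q<1$ and $\zeta>0$. Theorem 2(a) provides at least $R(q)^{-(1-\zeta)n+o(n)}$ trees of size about $(1-\zeta)n$ and total $O(n)$. They satisfy (16), since $k/n\to\infty$ and $k=o(n^2)$. Let $q\to1$ and $\zeta\to0$, and note that $\psi(0)=-\log t_c$. This completes the proof of Theorem 2. ∎

### 6.3. Proof of Theorem 1 for $q>1$

The label of a child exceeds that of its parent by at most $m$. So a tree of size $s$ with root label $j$ has total at most $js+m\binom s2$. For a tree of size $n$ with root label $0$, call *deficit* the difference between $m\binom n2$ and its total.

Suppose that the inner nodes do not form a path. Then an initial path of $d$ nodes branches into subtrees of positive sizes $n_1\ge n_2\ge\cdots$, whose root labels sum to at most $md$. The total is at most
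$$m\binom d2+md\,n_1+m\sum_i\binom{n_i}2\le m\binom{d+n_1}2+m\binom{n-d-n_1}2\le m\binom{n-1}2.$$
So the deficit is at least $m(n-1)$.

Such trees contribute $o(1)$ to $q^{-m\binom n2}f_n(q)$. Indeed, those with deficit above $Cn$ contribute at most $f_nq^{-Cn}$, which tends to $0$ for large $C$. The others number $e^{o(n)}$, by Theorem 2(c) with $\psi(m/2)=0$.

Suppose now that the inner nodes form a path. The tree is determined by the numbers of leaves on each side of each inner node but the last. A leaf attached $i$ levels above the last inner node adds $i$ to the deficit. Every choice with a given deficit is allowed once $n$ is large. By dominated convergence, these trees contribute $\prod_{i\ge1}(1-q^{-i})^{-2}+o(1)$. ∎

## 7. Final comments

**Between the three scales.** For $n\ll k\ll n^{5/4}$ and $n^{5/4}\ll k\ll n^2$, Theorem 2(c) gives the growth rate $1/t_c$, but not an asymptotic equivalent. We have not determined the subexponential factor for $k$ of order $n^2$ either.

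**The density.** We have shown that the zeros of $\varphi$ in $(0,\infty)$ are isolated. We expect that there are none, but have no proof.

**The function $R(q)$.** It is defined by the spectral condition of Section 5.2, and we know no closed form for it. We expect our bound $R(q)-t_c\gtrsim(1-q)^{4/5}$ to give the right order.

**Other families.** Sections 4 to 6 rest mostly on the positivity of (5). They may extend to other positive equations with one catalytic variable, such as those of [3, 9], and to the lattices of [12].
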